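\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\hT{\widehat T}
\def\II{{\rm II}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\title{Contact loci and secant defective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract:} We classify the smooth non-degenerate complex
$n$-folds in $\P^N$, $N\geq 2n+1$, that project isomorphically into
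$\P^{2n}$, provided $N>(n+2)^2/4$. For $n\geq4$ this is exactly the
range in which their degree is bounded, and for $n\geq 8$ we also
settle the boundary case $N=\lfloor (n+2)^2/4\rfloor$. In particular
only the Veronese variety and its projections occur when
$N\geq\lfloor (n+3)^2/4\rfloor-1$, and this bound is optimal for every
$n\geq3$.

\section{Introduction}\label{sec:intro}

A smooth $n$-dimensional variety $X\subset\P^N$, with $N\geq 2n+1$, has
an isomorphic projection into $\P^{2n}$ exactly when its secant variety
$SX$ has dimension at most $2n$. Such varieties are called {\it secant
defective}. They were classified by Severi \cite{severi} for $n=2$ and
by Scorza and Fujita \cite{scorza,fujita} for $n=3$. For $n=4$ see
\cite{FR} and \cite{CCR}.

In arbitrary dimension, the known classifications require $N$ to be
almost as large as possible. Put $N(n)=\binom{n+2}{2}-1$. Zak
\cite[Ch.~V, VI]{Zak} proved that $N\leq N(n)$, the only extremal
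variety being $v_2(\P^n)$. Mu\~noz, Sierra and Sol\'a Conde \cite{MSS}
settled the case $N=N(n)-1$, and Han \cite[Cor.~2.3]{Han} extended their
result as follows. We denote by $B^n_s$ the projection of $v_2(\P^n)$
from the span of $v_2(\P^s)$, where $\P^s\subset\P^n$ is a linear
subspace.

\begin{theorem}[Han]\label{thm:han}
Let $X\subset\P^N$ be a smooth non-degenerate secant defective variety
of dimension $n\geq2$. If $N\geq N(n)-(n-2)$ then, up to isomorphic
projection, $X$ is $v_2(\P^n)$ or some $B^n_s$.
\end{theorem}

This covers the $n-1$ largest values of $N$, all of order $n^2/2$. Our
main result reaches $n^2/4+n+1$, where the list stops being finite.

\begin{theorem}\label{thm:class}
Let $X\subset\P^N$, $N\geq 2n+1$, be a smooth irreducible non-degenerate
complex variety of dimension $n$ having an isomorphic projection into
$\P^{2n}$. If $N>(n+2)^2/4$ then, up to isomorphic projection, $X$ is one
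of the following:
\begin{itemize}
\item[{\rm (a)}] $v_2(\P^n)$, or $B^n_s$ with $0\leq s\leq n-3$;
\item[{\rm (b)}] a smooth hyperplane section of the Segre variety
$\P^a\times\P^b$, with $a+b=n+1$ and $a,b\geq2$;
\item[{\rm (c)}] the adjoint variety of the group $G_2$, a fivefold in
$\P^{13}$.
\end{itemize}
If $n\geq8$ and $N=\lfloor (n+2)^2/4\rfloor$, there is just one more
possibility:
\begin{itemize}
\item[{\rm (d)}] $X$ is cut out on the cone over the Segre variety
$\P^{\lfloor n/2\rfloor}\times\P^{\lceil n/2\rceil}$, with vertex a
point, by a hypersurface of degree at least two that misses the vertex.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:veronese}
The conclusion of Theorem \ref{thm:han} holds as soon as
$N\geq\lfloor (n+3)^2/4\rfloor-1$. For every $n\geq3$ it fails when
$N=\lfloor (n+3)^2/4\rfloor-2$.
\end{corollary}

The varieties in (d) and their projections have unbounded degree for each
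$N$ with $2n+1\leq N\leq (n+2)^2/4$ (Remark \ref{rem:sharp}). For $n=4$
they are well known, see \cite{FR} and \cite[Rem.~2.2]{Han}.

Recall that $X$ is {\it conic-connected} if two general points lie on an
irreducible conic contained in $X$. Like Han, we reduce the problem to
the description of these varieties by Ionescu and Russo \cite{IR}. The
reduction is provided by the next statement.

\begin{theorem}\label{thm:main}
Let $X\subset\P^N$ be a smooth irreducible non-degenerate complex variety
of dimension $n$ with $\dim SX\leq 2n$ and $SX\neq\P^N$. Assume that $X$
is not conic-connected.
\begin{itemize}
\item[{\rm (a)}] We have $\codim SX\leq (n-2)^2/4$. In particular
$N\leq (n+2)^2/4$.
\item[{\rm (b)}] If $n\geq8$ and $N=\lfloor (n+2)^2/4\rfloor$, then $X$
is as in Theorem \ref{thm:class}{\rm (d)}.
\end{itemize}
\end{theorem}

To prove it we study the locus $\Gamma$ along which a general tangent
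space to $SX$ touches $X$. The first order variation of the span of
$\Gamma$ generates an algebra with involution, and this algebra
constrains the second fundamental form of $SX$. If $\codim SX$ is large,
the algebra has a character that places $\Gamma$ on a quadric of rank
three. Unless $\Gamma$ is a conic, it meets the vertex of that quadric.
The smoothness of $X$ at a point of the vertex then forces the second
fundamental form to vanish on a large subspace, which bounds
$\codim SX$. For the general theory of contact loci we refer to Chiantini
and Ciliberto \cite{CC}. Our algebra is related to the Clifford modules
found by Landsberg \cite{L1}, and to the focal schemes of secant
varieties studied by Mezzetti and Tommasi \cite{MT}. We use neither
higher secant varieties nor the earlier classifications of Zak,
\cite{MSS} and \cite{Han}.

Section \ref{sec:prelim} collects what we need about tangential
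projections, conics and contact loci. The algebra is introduced in
Section \ref{sec:algebra}. Theorem \ref{thm:main} is proved in Section
\ref{sec:main}, and Theorem \ref{thm:class} and its corollary are deduced
in Section \ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

From now on $X\subset\P^N=\P(V)$ is a smooth irreducible non-degenerate
complex variety of dimension $n$, and we assume that
\[
\delta:=2n+1-\dim SX\geq1,\qquad c:=N-\dim SX\geq1 .
\]
A point of $\P(V)$ and a vector representing it are denoted by the same
letter. We write $\Sigma\subset V$ for the affine cone over $SX$,
$\hT_pX\subset V$ for the affine tangent space at $p$, and
$\II_p:S^2\hT_pX\to V/\hT_pX$ for the second fundamental form. As $X$ is
smooth, $\II_p$ depends continuously on the non-zero vector $p$.

\subsection{Tangential projections and conics}

Let $\cT=\{(p,z)\in X\times V\mid z\in\hT_pX\}$, a smooth variety of
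dimension $2n+1$. Since $\delta\geq1$, the projection $\cT\to V$ has
image $\Sigma$ \cite[Ch.~I, Thm.~1.4]{Zak}. The following consequence is
well known (cf.\ \cite[Prop.~1.2]{Han}).

\begin{lemma}\label{lem:tangential}
Let $(x,v)\in\cT$ be general. Then $\II_x$ is surjective and
$T_v\Sigma/\hT_xX=\II_x(v,\hT_xX)$. Moreover $T_v\Sigma=\hT_xX+\hT_yX$
for some $y$ such that $(x,y)$ is general in $X\times X$.
\end{lemma}

\begin{proof}
The first formula is obtained by differentiating $\cT\to\Sigma$. It shows
that the image of $v\mapsto\II_x(v,v)$ has dimension $n+1-\delta$. This
image lies in the cone over the projection of $X$ from $\hT_xX$. That
cone spans $V/\hT_xX$ and, by Terracini's Lemma, also has dimension
$n+1-\delta$. So the image is dense in it, and it remains to compare
tangent spaces at a general point.
\end{proof}

We call $X$ {\it prime Fano of index $\iota$} if $\Pic X$ is generated by
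the hyperplane class $H$ and $-K_X=\iota H$ with $\iota>0$.

\begin{theorem}[{\cite[Thm.~2.2]{IR}}]\label{thm:IR}
A smooth linearly normal conic-connected variety of dimension $n$ is one
of the following: a prime Fano variety of index at least $(n+1)/2$;
$v_2(\P^n)$; $B^n_s$ with $0\leq s\leq n-2$; a Segre variety
$\P^a\times\P^b$; a hyperplane section of $\P^a\times\P^b$ with
$a,b\geq2$.
\end{theorem}

\subsection{Contact loci}

Let $B$ be a small dense open subset of the image of the Gauss map of
$\Sigma$. A point $b\in B$ corresponds to a tangent space $T_b\subset V$,
and the closure of the fibre over $b$ is a linear subspace
$\Pi_b\subset T_b$ \cite[Ch.~I, Thm.~2.3]{Zak}. We may assume that $B$ is
smooth and that the spaces $\Pi_b$ form a vector bundle, whose total
space maps birationally onto $\Sigma$.

Fix a general $b\in B$. Write $T=T_b$, $\Pi=\Pi_b$, $C=V/T$, and let $U$
be the tangent space to $B$ at $b$. Then $\dim C=c$ and
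$\dim U=\dim T/\Pi$. Differentiating local sections $z$ and $w$ of the
bundles $(\Pi_b)$ and $(T_b)$ defines maps
\[
\phi_z:U\to T/\Pi,\quad u\mapsto\partial_uz,\qquad\qquad
\psi:T/\Pi\times U\to C,\quad (w,u)\mapsto\partial_uw,
\]
where $\phi_z$ depends linearly on $z\in\Pi$. The symmetry of second
derivatives gives
\begin{equation}\label{eq:sym}
\psi(\phi_zu,u')=\psi(\phi_zu',u).
\end{equation}
As $B$ is embedded in a grassmannian, $\psi(\cdot,u)=0$ only if $u=0$. We
say that $z\in\Pi$ is {\it focal} if $\phi_z$ is not invertible, that is,
if $(b,z)\mapsto z$ is not an immersion at this point. A general $z$ is
not focal.

By Terracini's Lemma, $\rho(x,y)=\hT_xX+\hT_yX$ defines a dominant
rational map $\rho:X\times X\dashrightarrow B$, and $x,y\in\Pi_{\rho(x,y)}$.
Let $\cG\subset B\times X$ be the closure of the set of pairs
$(\rho(x,y),x)$ with $(x,y)$ general. It is irreducible, and every point
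$p$ of its fibre $\cG_b$ satisfies $p\in\Pi$ and $\hT_pX\subset T$. We put
\[
\gamma=\dim\cG_b,\qquad m=n-\gamma,\qquad W_p=(\hT_pX+\Pi)/\Pi .
\]
Most of the next statement can be found in \cite[Prop.~3.9]{CC}.

\begin{proposition}\label{prop:contact}
We have $\dim U=2m>0$ and $\dim\Pi=2\gamma+2-\delta$. Moreover $\cG_b$ has
an irreducible component $\Gamma$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] For general $x\in\Gamma$ we have
$\hT_xX\cap\Pi=\hT_x\Gamma$, the space $\phi_x(U)=W_x$ has dimension $m$,
and $T/\hT_xX=\II_x(v,\hT_xX)$ for some $v\in\hT_x\Gamma$.
\item[{\rm (b)}] $S\Gamma=\P(\Pi)$. As $b$ varies, such components join
two general points of $X$.
\item[{\rm (c)}] Every hyperplane of $\Pi$ contains non-focal points.
Furthermore $\gamma\geq1$, and $\Gamma$ is a conic if $\gamma=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(x,y)$ be general and $b=\rho(x,y)$. By semicontinuity, the fibre of
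$\rho$ coincides with $\cG_b\times\cG_b$ near $(x,y)$. This gives
$\dim U$ and $\dim\Pi$, and $m>0$ because $SX$ is not linear. Since
$\cG\to X$ is a submersion at $(b,x)$, we have $\phi_x(U)=W_x$. Now
$\dim W_x\leq m$ because $\hT_x\cG_b\subset\Pi$, while $W_x+W_y=T/\Pi$
has dimension $2m$. Hence $\dim W_x=m$ and $\hT_xX\cap\Pi=\hT_x\cG_b$.

By Lemma \ref{lem:tangential}, the rational map
\begin{equation}\label{eq:dominant}
\cT\dashrightarrow\cG,\qquad (x,v)\mapsto (b,x)\ \text{ with }T_b=T_v\Sigma,
\end{equation}
is dominant, and here $v\in\hT_xX\cap\Pi_b=\hT_x\cG_b$. This proves (a)
for every component of $\cG_b$. As $v$ is general in $\Sigma$, it also
shows that the tangent spaces to some component $\Gamma$ cover a dense
subset of $\Pi$. Thus $S\Gamma=\P(\Pi)$. A general secant line of $\Gamma$
therefore determines $b$, so the varieties $\Gamma\times\Gamma$ sweep out
a subset of $X\times X$ of dimension $2m+2\gamma=2n$. This is (b).

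For general $x,y\in\Gamma$ the maps $\phi_x,\phi_y$ have rank $m$ and an
invertible sum. Their images are then complementary, and so are their
kernels. Hence $x$ and $y$ are the only focal points of the line joining
them. A given hyperplane meets this line in a third point. Finally, all
points of $\Gamma$ are focal, so the line meets $\Gamma$ only in $x$ and
$y$. Since $\Gamma\neq S\Gamma=\P(\Pi)$, we have $\gamma\geq1$, and if
$\gamma=1$ then $\Gamma$ is a plane curve of degree two.
\end{proof}

\begin{lemma}\label{lem:II}
Let $p\in\Gamma$ be any point. There is a linear map $\dot p:U\to\hT_pX$
lifting $\phi_p$ such that $\psi(w,u)\equiv\II_p(w,\dot p(u))$ modulo $T$
for all $w\in\hT_pX$. The kernel of $\II_p$ modulo $T$ contains a
$(\gamma+1)$-dimensional subspace of $\hT_pX\cap\Pi$. In particular, for
general $x\in\Gamma$ and $w,w'\in\hT_xX$,
\begin{equation}\label{eq:II}
\II_x(w,w')\equiv\psi(w,u)\ \bmod T\qquad\text{whenever}\quad
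\phi_xu=w'\bmod\Pi .
\end{equation}
\end{lemma}

\begin{proof}
Stratify $\cG$ by smooth subvarieties. Since $b$ is general, the stratum
through $(b,p)$ is smooth over $B$ at that point. So $p$ extends to a
local holomorphic section of $\cG\to B$, and we let $\dot p$ be its
derivative. Extending $w$ to a vector tangent to $X$ along this section
and differentiating gives the first formula. For general $x\in\Gamma$ the
space $\hT_x\Gamma$ lies in the kernel of $\II_x$ modulo $T$, because $T$
is tangent to $X$ along $\Gamma$. For arbitrary $p$ take a limit of these
spaces.
\end{proof}

\section{The algebra of a contact locus}\label{sec:algebra}

\subsection{Special points of the contact locus}

For $p\in\Gamma$ define the {\it excess}
$e(p)=\dim(\hT_pX\cap\Pi)-\gamma-1$, so that $\dim W_p=m-e(p)$. It
vanishes at a general point.

\begin{lemma}\label{lem:excess}
Assume $\gamma\geq2$. Then $e(p)\leq\gamma-1$ for all $p\in\Gamma$, with
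equality at finitely many points at most. If $\gamma=2$, then $\Gamma$ is
smooth.
\end{lemma}

\begin{proof}
Let $\cI\subset B\times\cT$ be the set of triples $(b',p,z)$ such that $z$
is a non-focal point of $\Pi_{b'}$. The projection $\cI\to\cT$ has finite
fibres and is bijective over a dense open set. So $\cI$ has exactly one
component $\cI^0$ of dimension $2n+1$, and the others are smaller. By
Zariski's Main Theorem $\cI^0\to\cT$ is an open immersion. By generic
smoothness, the fibre $\cI^0_b$ is then smooth of pure dimension
$2\gamma+1$, while the other components of $\cI_b$ have dimension at most
$2\gamma$. Since (\ref{eq:dominant}) is dominant, the general point of
$\cI^0$ has $\dim(\hT_pX\cap\Pi_{b'})=\gamma+1$. Hence the part of $\cI_b$
lying over points of positive excess also has dimension at most $2\gamma$.

Let $Z\subset\Gamma$ be a component of the closed set
$\{e\geq\gamma-1\}$, and let $e_0$ be the generic excess on $Z$. For
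$p\in Z$ the subspace $\hT_pX\cap\Pi$ has codimension at most one in
$\Pi$, so it contains non-focal points. Thus
$\dim Z+\gamma+1+e_0\leq2\gamma$. This means that $Z$ is a point and
$e_0=\gamma-1$.

Now let $\gamma=2$ and suppose that $\Gamma$ is singular at $p$. Its
Zariski tangent space $\hT_p\Gamma$ lies in $\hT_pX\cap\Pi$, so by the
above $p$ is an isolated singularity of the form $\{F=0\}\subset\C^3$.
Consider the scheme $\{(x,v)\mid F(x)=dF_x(v)=0\}\subset\C^3\times\C^3$.
Its fibre over $p$ has dimension three, so it is a reduced complete
intersection of dimension four. As $dF_p=0$, it is singular at all points
over $p$. Therefore $\{(x,z)\mid x\in\Gamma,\ z\in\hT_x\Gamma\}$ has pure
dimension five and is singular at all points over $p$. Some of these
points are non-focal, because $\dim\hT_p\Gamma=4\geq\dim\Pi-1$. But the
non-focal part of this set is a union of components of $\cI^0_b$, which
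is smooth. This is a contradiction.
\end{proof}

\subsection{Hermitian matrices}

Let $\beta:S^2W\to C$ be a symmetric bilinear map without kernel, that
is, with $\beta(w,W)\neq0$ for $w\neq0$. An endomorphism $a$ of $W$ has
at most one {\it adjoint} $a^*$, defined by
$\beta(aw,w')=\beta(w,a^*w')$. We call $a$ {\it skew} if $a^*=-a$.

\begin{proposition}\label{prop:hermitian}
Let $x,y,x'\in\Gamma$ be general and $W=W_x$. There are a surjective map
$\beta:S^2W\to C$ without kernel and identifications $U=T/\Pi=W\oplus W$
such that $\psi=\beta\oplus\beta$ and
\[
\phi_z=\begin{pmatrix}\alpha_z&\eta_z^*\\ \eta_z&\omega_z\end{pmatrix},
\qquad\alpha_z^*=\alpha_z,\quad\omega_z^*=\omega_z\qquad(z\in\Pi).
\]
Moreover $\phi_x=\diag(1,0)$, $\phi_y=\diag(0,1)$, and $\eta_{x'}$ is
self-adjoint, invertible, and a polynomial in its square.
\end{proposition}

\begin{proof}
Identify $U$ with $T/\Pi$ through $\phi_{x+y}$. By (\ref{eq:sym}), $\psi$
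becomes a symmetric form without kernel for which all the $\phi_z$ are
self-adjoint. The maps $\phi_x,\phi_y$ are complementary projectors, so
$U$ is the orthogonal sum of $W_x$ and $W_y$. Let $\beta$ be the
restriction of $\psi$ to $W_x$. By (\ref{eq:II}) it is induced by $\II_x$,
hence it is surjective.

The kernel and the image of $\phi_{x'}$ are both complementary to
$W_x=\ker\phi_y$. So the block $g:W_x\to W_y$ of $\phi_{x'}$ is invertible,
and by symmetry so is the opposite block $g^*$. Choose a square root $r$
of $g^*g$ which is a polynomial in $g^*g$. Then $gr^{-1}:W_x\to W_y$ is an
isometry. Using it to identify $W_y$ with $W$, we get $\eta_{x'}=r$.
\end{proof}

\begin{definition}
{\rm Let $A\subset{\rm End}(W)$ be the algebra generated by the entries of
the matrices $\phi_z$. It carries the involution $a\mapsto a^*$. Let $A_0$
be its quotient, possibly zero, by the ideal generated by the skew
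elements. The involution is trivial on $A_0$, so $A_0$ is commutative. A
{\it character} is an algebra homomorphism $\chi:A\to\C$, and it is {\it
symmetric} if it factors through $A_0$. Given $\chi$ we write
\[
J=\ker\chi,\qquad j=\dim JW,\qquad k=\dim W/JW=m-j .
\]}
\end{definition}

For general $z\in\Gamma$ the entry $\alpha_z$ is invertible and
$\rk\phi_z=m$, whence $\omega_z=\eta_z\alpha_z^{-1}\eta_z^*$. It follows
that
\begin{equation}\label{eq:det}
\alpha_z\omega_z-\eta_z\eta_z^*=0\ \text{ in every commutative quotient of
$A$, for all }z\in\Gamma .
\end{equation}

Let $\chi$ be a symmetric character. Applying it to the entries of
$\phi_z$ gives a symmetric $2\times2$ matrix $\theta_z$. The values at
$x,y,x'$ show that $z\mapsto\theta_z$ has rank three, and $\det\theta$
vanishes on $\Gamma$. We put
\[
Z_\chi=\Gamma\cap\P(\ker\theta).
\]

\begin{lemma}\label{lem:vertex}
Assume that $X$ is not conic-connected. Then $\gamma\geq2$ and:
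\begin{itemize}
\item[{\rm (a)}] For every symmetric character, $\dim Z_\chi\geq1$. In
particular $e(p)\leq\gamma-2$ for some $p\in Z_\chi$.
\item[{\rm (b)}] If $\gamma=2$, then $\P(\ker\theta)\subset\Gamma$ for every
symmetric character, and $\dim A_0\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Proposition \ref{prop:contact} gives $\gamma\geq2$. The set $Z_\chi$ is cut
out on $\Gamma$ by the two diagonal entries of $\theta$, so it is
non-empty, of dimension at least $\gamma-2$. In view of Lemma
\ref{lem:excess} we may now assume that $\gamma=2$ and $A_0\neq0$. Then
$\Gamma$ is a smooth surface and there is a symmetric character $\chi$.

Suppose that $p$ is an isolated point of $Z_\chi$. In the analytic local
ring of $\Gamma$ at $p$ we have $\theta_{11}\theta_{22}=\theta_{12}^2$, with
$\theta_{11}$ and $\theta_{22}$ coprime. Both are then squares, and all
three entries vanish to order at least two. So
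$\hT_p\Gamma\subset\ker\theta$, whereas $\dim\ker\theta=3-\delta\leq2$.
This contradiction shows that $\delta=1$ and that $\P(\ker\theta)$ is a
line contained in $\Gamma\subset\P^4$.

Next, $\det\theta=0$ is the only quadric containing $\Gamma$. Otherwise
$\Gamma$ has degree three or four. In the first case it is a cubic scroll,
so $\Gamma$ is conic-connected, and so is $X$ by Proposition
\ref{prop:contact}(b). In the second it is the complete intersection of
$\det\theta=0$ with another quadric, and it is singular along the line.

By (\ref{eq:det}), the $A_0$-valued quadratic form
$D(z)=\alpha_z\omega_z-\eta_z^2$ is therefore a constant multiple of
$\det\theta_z$. As $D(x+y)=1$, it takes scalar values. Hence the images in
$A_0$ of $\omega_z=D(z+x)-D(z)$ and of $\alpha_z=D(z+y)-D(z)$ are scalars,
and so are those of all the products $\eta_z\eta_{z'}$. Being invertible
and a polynomial in its square, $\eta_{x'}$ maps to a non-zero scalar. So
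every $\eta_z$ maps to a scalar, and $A_0=\C$.
\end{proof}

\subsection{Bounds for the codimension of the secant variety}

The first bound comes from the smoothness of $X$ along $Z_\chi$.

\begin{lemma}\label{lem:isotropic}
Let $\chi$ be a symmetric character, $p\in Z_\chi$ and
$i=\max\{k-j-e(p),0\}$. Then
\[
c\leq\binom{k+1}{2}-\binom{i+1}{2}+\dim\beta(JW,W).
\]
\end{lemma}

\begin{proof}
Put $K=W/JW$ and $\overline C=C/\beta(JW,W)$. Then $\beta$ induces a
surjection $q:S^2K\to\overline C$. It suffices to find $K_0\subset K$ with
$\dim K_0\geq i$ and $q(K_0,K_0)=0$. Note that $\phi_z$ acts as
$\theta_z\otimes1$ on the quotient $\C^2\otimes K$ of $U=\C^2\otimes W$.

Choose vectors $x_l\to p$ representing general points of $\Gamma$. Passing
to a subsequence, we can write $\theta_{x_l}=\tau_l\,\xi_l\xi_l^{\top}$ with
$\xi_l\to\xi\neq0$ in $\C^2$ and $0\neq\tau_l\to0$. Let $w\in\hT_pX$. Since
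$X$ is smooth, $w$ is a limit of vectors $w_l\in\hT_{x_l}X$. Choose
$u_l\in U$ with $\phi_{x_l}u_l=w_l\bmod\Pi$, and let $\bar u_l$ be its image
in $\C^2\otimes K$. The image of $w_l$ in $\C^2\otimes K$ is
$\xi_l\otimes\kappa_l$, where $\kappa_l=\tau_l\,\xi_l^{\top}\bar u_l$. Hence
$\kappa_l$ converges to some $\kappa\in K$, and $w$ maps to
$\xi\otimes\kappa$. By (\ref{eq:II}), the image of $\II_{x_l}(w_l,w_l)$ in
$\overline C$ is
\[
q(\kappa_l,\xi_l^{\top}\bar u_l)=\tau_l^{-1}q(\kappa_l,\kappa_l).
\]
This sequence converges, because $\II$ is continuous at $p$. Therefore
$q(\kappa,\kappa)=0$.

So the image of $W_p$ in $\C^2\otimes K$ has the form $\xi\otimes K_0$ with
$q(K_0,K_0)=0$. The kernel of $U\to\C^2\otimes K$ has dimension $2j$, whence
$\dim K_0\geq m-e(p)-2j=k-j-e(p)$.
\end{proof}

The second bound is purely algebraic. Let $I$ be either $A$ or the kernel
of a symmetric character. In both cases $I^*=I$ and $I$ contains all skew
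elements. Take general vectors $w_1,w_2,\ldots\in W$ and put
\[
M_l=Iw_1+\dots+Iw_l,\qquad s_l=\dim M_l/M_{l-1}.
\]
By generality $s_1\geq s_2\geq\cdots$, and the submodules $M_l$ increase
strictly until they reach $IW$. Set $\nu_l=1$ if some skew element acts
non-trivially on $W/M_{l-1}$, and $\nu_l=0$ otherwise.

\begin{lemma}\label{lem:count}
We have
\begin{equation}\label{eq:count}
\dim\beta(IW,W)\leq\sum_{l\geq1}\big(\dim IW/M_{l-1}-\nu_l\big)
=\sum_{l\geq1}(ls_l-\nu_l).
\end{equation}
In particular, for a symmetric character,
$\dim\beta(JW,W)\leq\binom{j+1}{2}$, and $\dim\beta(JW,W)\leq\binom j2$ if
$\dim A_0=1$.
\end{lemma}

\begin{proof}
Taking adjoints gives $\beta(M_l,W)=\beta(M_{l-1},W)+\beta(w_l,IW)$. Hence
$\beta(w_l,\cdot)$ maps $IW/M_{l-1}$ onto $\beta(M_l,W)/\beta(M_{l-1},W)$.
If $\nu_l=1$, there is a skew $\sigma$ with $\sigma w_l\notin M_{l-1}$. Since
$\beta(w_l,\sigma w_l)=0$, the map is then not injective. This proves
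(\ref{eq:count}).

For $I=J$, the non-zero numbers $\dim JW/M_{l-1}$ are distinct and at most
$j$. If $\dim A_0=1$ then $J$ is generated by skew elements, so $\nu_l=1$
whenever $M_{l-1}\neq JW$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $X$ is not conic-connected. By Lemma \ref{lem:vertex},
$\gamma\geq2$, and $\dim A_0\leq1$ when $\gamma=2$. Note that
$n-2=m+\gamma-2$.

Let $t$ be the least number of generators of the $A$-module $W$. It is the
number of non-zero $s_l$ for $I=A$. By Nakayama's Lemma and Wedderburn's
Theorem,
\begin{equation}\label{eq:generators}
t=\max_S\ \lceil k_S/\dim S\rceil ,
\end{equation}
where $S$ runs over the simple $A$-modules and $k_S$ is the multiplicity of
$S$ in the largest semisimple quotient of $W$. If $t>m/2$, the maximum can
only be attained with $\dim S=1$, so some character has $k>m/2$.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (a)}]
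We show that $4c\leq(n-2)^2$ in each of three cases. The bound on $N$
follows, since $N\leq 2n+c$.

\medskip
\noindent\emph{Case 1: $t\leq m/2$.}

Apply (\ref{eq:count}) with $I=A$. The sequence $s_1,\dots,s_t$ is
non-increasing with sum $m$, so $\sum ls_l\leq m(t+1)/2$, with equality only
if it is constant. Hence
\begin{equation}\label{eq:1a}
4c\leq2m(t+1)\leq(m+1)^2-1,
\end{equation}
which suffices for $\gamma\geq3$.

Let $\gamma=2$, and let $t'$ be the number of indices with $s_l\geq2$, so
that $1\leq t'\leq t$. For $l\leq t'$ the algebra $A$ does not act by scalars
on $W/M_{l-1}$. As $\dim A_0\leq1$, this gives $\nu_l=1$. Moreover
$\sum_{l\leq t'}l(s_l-1)\leq(m-t)(t'+1)/2$. Therefore
\begin{equation}\label{eq:1b}
2c\leq t^2+m+t'(m-t-2)\leq m+t(m-2)\leq m^2/2 .
\end{equation}
For the middle inequality, note that either $m-t\geq2$ or $t=t'=1$.

\medskip
\noindent\emph{Case 2: a non-symmetric character has $k>m/2$.}

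Choose a skew $\sigma$ with $\chi(\sigma)=1$. Two generalized eigenspaces of
$\sigma$ are orthogonal for $\beta$ unless their eigenvalues add up to zero.
Let $W^+$ and $W^-$ be those with eigenvalues $1$ and $-1$. Put
$k'=\dim W^+\geq k$, and let $r$ be the codimension of $W^+\oplus W^-$. As
$r<k'$,
\begin{equation}\label{eq:2}
c\leq k'(m-k'-r)+\binom{r+1}{2}\leq k'(m-k')\leq m^2/4,
\end{equation}
and the middle inequality is strict if $r>0$.

\medskip
\noindent\emph{Case 3: a symmetric character has $k>m/2$.}

Put $d=k-j>0$. Apply Lemma \ref{lem:isotropic} at a point with
$e(p)\leq\gamma-2$, provided by Lemma \ref{lem:vertex}, and use Lemma
\ref{lem:count}. For $\gamma=2$ we obtain
\begin{equation}\label{eq:3b}
c\leq\binom{k+1}{2}-\binom{d+1}{2}+\binom j2=kj\leq m^2/4 .
\end{equation}
For $\gamma\geq3$ put $i=\max\{d-\gamma+2,0\}$, so that $i<m$ and
$d\leq i+\gamma-2$. Then
$c\leq\binom{k+1}{2}-\binom{i+1}{2}+\binom{j+1}{2}$, that is,
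\begin{equation}\label{eq:3a}
4c\leq m^2+2m+d^2-2i(i+1)\leq(n-2)^2-2(m-i)(\gamma-3)-i^2 .
\end{equation}
This completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (b)}]
Now $n\geq8$ and $c=\lfloor(n-2)^2/4\rfloor+\delta-1$. By (a) we have
$\delta=1$, and $4c\geq(n-2)^2-1$. We proceed in four steps.

\medskip
\noindent\emph{Step 1: There is a character with $\dim J=1$. Moreover one of
the following holds:
\begin{itemize}
\item $\gamma=3$, the involution of $A$ is trivial, $2\leq j\leq k\leq j+2$
and $k\geq3$;
\item $\gamma=2$, the involution is not trivial, and $3\leq j\leq k\leq j+1$.
\end{itemize}}

Inequalities (\ref{eq:1a}), (\ref{eq:2}) and (\ref{eq:3a}) exclude
$\gamma\geq4$. So either $\gamma=3$ and $m\geq5$, or $\gamma=2$ and $m\geq6$.

We first observe that if $j\geq2$ and $\dim Jw=1$ for general $w\in W$, then
$\dim J=1$. Indeed, for $a\in J$ we can write $aw=\lambda_a(w)v(w)$, where $v$
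is a fixed homogeneous polynomial map with coprime components and
$\lambda_a$ is a polynomial. As $j\geq2$, the map $v$ is not constant. So it
is linear and the $\lambda_a$ are constants.

In Case 1 with $\gamma=3$, (\ref{eq:1a}) forces $t=m/2$,
$s_1=\dots=s_t=2$ and $\nu_1=0$. The last equality says that the involution
is trivial. With $\gamma=2$, (\ref{eq:1b}) forces $t'=t=m/2$, so again
$s_1=2$. In both situations a simple module of dimension at least two
attaining (\ref{eq:generators}) would give $m\geq2(2t-1)>2t$. So there is a
character with $k=j=m/2$. For general $w$ the space $Aw=\C w\oplus Jw$ has
dimension two, and the observation applies.

In Case 2, (\ref{eq:2}) forces $\gamma=2$, $r=0$, $k=k'=(m+1)/2$ and
$C=W^+\otimes W^-$. Let $a\in A$ and $w\in W^+$. The inclusion
$\beta(aw,W)\subset\beta(w,W)=w\otimes W^-$ shows that $aw\in\C w$. So $a$ is
a scalar on $W^+$, and likewise on $W^-$. Hence $\dim A=2$.

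In Case 3 with $\gamma=3$, (\ref{eq:3a}) forces $d\leq2$, hence $j\geq2$, and
$\dim\beta(JW,W)=\binom{j+1}{2}$. In (\ref{eq:count}) for $I=J$ we must then
have $s_1=1$ and $\nu_1=0$. With $\gamma=2$, (\ref{eq:3b}) forces $d=1$, hence
$j\geq3$, and $\dim\beta(JW,W)=\binom j2$. This again gives $s_1=1$. The
observation applies in both situations.

Finally, if $\gamma=2$ the involution is not trivial because $\dim A_0\leq1$.
This proves Step 1. From now on we write $A=\C\oplus\C\varepsilon$, where
$\varepsilon$ spans $J$, has rank $j$, and satisfies
$\varepsilon^2=\varepsilon$ or $\varepsilon^2=0$.

\medskip
\noindent\emph{Step 2: $\gamma\neq3$.}

Assume $\gamma=3$ and put $d=k-j$. The scalar symmetric forms on $W$ for which
$\varepsilon$ is self-adjoint make up a space of dimension
$\binom{k+1}{2}+\binom{j+1}{2}$. Write $\Delta_r$ for the determinant of a
generic symmetric matrix of size $r$. In a Jordan basis for $\varepsilon$, the
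discriminant on this space is $\Delta_k\Delta_j$ if
$\varepsilon^2=\varepsilon$, and $\pm\Delta_j^2\Delta_d$ if $\varepsilon^2=0$.
Through $\beta$, the dual of $C$ is the whole space if $d\leq1$, and a
hyperplane in it if $d=2$. In the latter case the discriminant has no linear
factor. So there is always a linear form $f$ on $C$ with $f\circ\psi$
non-degenerate.

For $p\in\Gamma$, the pairing $f\circ\psi$ on $W_p\times U$ thus has rank
$m-e(p)$. By Lemma \ref{lem:II} its rank is at most $\rk\phi_p+e(p)$. Hence
$\rk\phi_p\geq m-2e(p)$. By Lemma \ref{lem:excess}, $\phi_p$ never vanishes on
$\Gamma$, and $\rk\phi_p\geq m-2>j$ outside a finite set.

Write $\phi_z=\theta_z+\varepsilon\theta'_z$ with $\theta_z,\theta'_z$ scalar
symmetric matrices, and let $Z'=Z_\chi\cap\{\det\theta'=0\}$. This set is
non-empty because $\dim Z_\chi\geq1$. It is finite because $\rk\phi_p\leq j$ on
it. If $\varepsilon^2=\varepsilon$, then (\ref{eq:det}) gives $Z'=Z_\chi$, a
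contradiction. If $\varepsilon^2=0$, consider
$\Gamma'=\Gamma\cap\{\det\theta'=0\}$, whose components have dimension at least
two. By (\ref{eq:det}), $\det(\theta+\lambda\theta')$ vanishes on $\Gamma'$ for
all $\lambda\in\C$. A smooth conic contains no line, so $\theta$ and $\theta'$
are proportional there. Near a point of $Z'$ we have $\theta'\neq0$, hence $Z'$
is defined in $\Gamma'$ by one equation. Thus $\dim Z'\geq1$, again a
contradiction.

\medskip
\noindent\emph{Step 3: The kernel of $z\mapsto\phi_z$ is a point
$o\in\P^N\setminus\Gamma$ independent of $b$, and
$\varepsilon^2=\varepsilon$.}

Now $\gamma=2$ and $\dim\Pi=5$. The self-adjoint elements of $A$ are the
scalars, so the Hermitian $2\times2$ matrices over $A$ form a four-dimensional
space. On it the determinant is an irreducible quadratic form. All these
matrices have the form $\phi_z$, since $\eta_{x'}$ is a non-zero scalar and some
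$\eta_z$ is not a scalar. So the kernel is spanned by one vector $o$.

Extend $o$ to a local section of the kernels over $B$. Then $\partial_uo$ is a
section of $(\Pi_b)$, and $\lambda(u):=\phi_{\partial_uo}$ satisfies
$\lambda(u)u'=\lambda(u')u$. Thus each $\lambda(u)$ vanishes on $\ker\lambda$,
and $\rk\lambda(u)\leq\dim\lambda(U)\leq4$. A non-zero matrix over $A$ has rank
at least $j\geq3$ on $U$. So if $\lambda\neq0$, then $\dim\lambda(U)\geq3$, and
$\lambda(U)$ contains an invertible matrix, of rank $2m>4$. Hence $\lambda=0$
and the point $o$ is constant.

If $o\in\Gamma$ for general $b$, then $\hT_oX$ lies in all the spaces $T_b$.
This gives $\psi(W_o,U)=0$, so $\hT_oX\subset\Pi$, which is absurd. If
$\varepsilon^2=0$, then $\chi$ is the only character, so it is symmetric, and
Lemma \ref{lem:vertex}(b) gives $o\in\Gamma$. Therefore
$\varepsilon^2=\varepsilon$ and $\varepsilon^*=1-\varepsilon$.

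\medskip
\noindent\emph{Step 4: Identification of $X$.}

Put $\pi_-=\varepsilon$, $\pi_+=1-\varepsilon$ and $W^\pm=\pi_\pm W$. These
subspaces are isotropic for $\beta$, so $C=\beta(W^+,W^-)$. Let $Y$ be the
projection of $X$ from $o$. By (\ref{eq:det}), $\Gamma$ projects finitely onto
the smooth quadric surface $\alpha\omega=\eta\eta^*$. In particular
$o\notin\hT_xX$ at the general point $x$, and the second fundamental form of $Y$
is the map
\[
\II':S^2E\to V/(\hT_xX+\C o),\qquad E=\hT_xX/\C x,
\]
induced by $\II_x$. The two lines of the quadric through the image of $x$ have
directions $v_\pm\in\hT_x\Gamma$ with
\[
\phi_{v_\pm}=\begin{pmatrix}0&\pi_\pm\\ \pi_\mp&0\end{pmatrix},\qquad
\II'(v_\pm,v_\pm)=0 .
\]
Now move $b$ in the fibre of $\cG\to X$ over $x$, whose tangent space is
$\ker\phi_x=0\oplus W$. The vectors $v_\pm$ move inside the cone $\II'(v,v)=0$,
and their derivatives modulo $\Pi$ fill $\phi_{v_\pm}(0\oplus W)=W^\pm$. Hence
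this cone contains a germ of manifold $P_\pm$ through $v_\pm$, whose tangent
space $E_\pm$ contains $v_\pm$ and is such that $E_\pm/\C v_\pm$ maps
isomorphically onto $W^\pm$. We have $E=E_+\oplus E_-$ and
$\II'(v_\pm,E_\pm)=0$.

The space $\II'(E_+,E_-)$ maps onto $C$. It contains
$\II'(v_+,E)+\II'(v_-,E)$, hence also $T/(\hT_xX+\C o)$ by Proposition
\ref{prop:contact}(a). So $\II'$ maps $E_+\otimes E_-$ onto
$V/(\hT_xX+\C o)$. Both spaces have dimension
$(k+1)(j+1)=\lfloor n^2/4\rfloor$, so this map is an isomorphism.

Given $u\in E_+\setminus\C v_+$, there is an arc
$v_++\tau u+\tau^2u_2+\tau^3u_3+\cdots$ in $P_+$ with all $u_l\in E_-$. The terms
of order two and three in $\II'(v,v)=0$ are
\[
\II'(u,u)+2\,v_+\otimes u_2=0,\qquad u\otimes u_2+v_+\otimes u_3=0 .
\]
The second equation gives $u_2=0$, and then the first gives $\II'(u,u)=0$. The
same holds for $E_-$. Thus $Y$ has, at a general point, the second fundamental
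form of $\P^{k+1}\times\P^{j+1}$. By a theorem of Landsberg \cite{L2}, a variety
having at general points the second fundamental form of the Segre variety
$\P^a\times\P^b$, with $a,b\geq2$, is that Segre variety. So
$Y=\P^{k+1}\times\P^{j+1}$.

Therefore $X$ is a divisor in the cone over $Y$ with vertex $o$. It misses $o$,
for otherwise its tangent space there would project onto a $\P^{n-1}$ contained
in $Y$. A divisor missing the vertex is linearly equivalent to a multiple of the
hyperplane section, and the cone is projectively normal. So $X$ is cut out by a
hypersurface, of degree at least two because $X$ is non-degenerate.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

It remains to bound $N$ for the prime Fano varieties of Theorem \ref{thm:IR}. As
in \cite{Han}, we use that the lines through a general point lie in the base
locus of the second fundamental form, but we need a finer count.

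\begin{lemma}\label{lem:fano}
Let $X$ be secant defective and prime Fano of index $\iota\geq(n+1)/2$, with
$N\geq2n+1$. Then $N\leq(n+2)^2/4$, unless $X\subset\P^{13}$ is the adjoint
variety of $G_2$. If $n\geq8$, then $N<\lfloor(n+2)^2/4\rfloor$.
\end{lemma}

\begin{proof}
Suppose first that $n\leq6$. As $X$ is neither linear nor a quadric, either
$\iota=n-1$ and $n\geq3$, or $\iota=n-2$ and $n\in\{5,6\}$. In the first case
$\deg X\leq5$ and $N\leq n+3\leq 2n$, by the classification of del Pezzo manifolds
\cite{fujitabook}. In the second case $N\leq n+g-2$, where $g$ is the sectional
genus. By Mukai's classification \cite{Mukai}, $g\leq10$, and the only fivefold
with $g=10$ is the adjoint variety of $G_2$. This settles $n\leq6$.

Let $n\geq7$ and $\mu=\iota-1\geq3$. A general point $x\in X$ lies on a line.
Otherwise all rational curves through $x$ would have anticanonical degree at
least $n+1$, and $X$ would be a projective space by \cite{CMSB}. The lines through
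$x$ form a smooth subscheme $\cL\subset\P(T_xX)=\P^{n-1}$ of pure dimension
$\mu-1$, and $\II_x(v,v)=0$ for $v\in\cL$. Let $h$ be the number of conditions
that $\cL$ imposes on quadrics. Let $r_l$ be the dimension of the vector space
spanned by the section of $\cL$ with $l$ general hyperplanes. The surjectivity of
$\II_x$ and Castelnuovo's hyperplane section argument give
\begin{equation}\label{eq:h}
N\leq N(n)-h,\qquad h\geq r_0+r_1+\dots+r_{\mu-1}.
\end{equation}

\smallskip
\noindent\emph{Suppose that $\cL$ has a linear component.} Then $X$ is covered by
an irreducible family of linear spaces $\P^\mu$, and a finite number $\nu$ of them
pass through $x$. Over a smooth projective model of the parameter space we get a
$\P^\mu$-bundle mapping onto $X$ with degree $\nu$. Its ramification divisor has
degree $\iota-(\mu+1)=0$ on a general fibre $\Lambda$, so the map is \'etale along
$\Lambda$. Every non-zero effective divisor of $X$ is ample, hence meets
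$\Lambda$. This excludes $\nu=1$, because a divisor coming from the base would
miss $\Lambda$. If $\nu=2$, the associated double cover of $X$ is \'etale over
$\Lambda$, so its branch divisor is empty. This is impossible, since $X$ is simply
connected.

So $\cL$ contains three disjoint linear spaces $\P(F_1),\P(F_2),\P(F_3)$ of
dimension $\mu-1$. The sum of the spaces $S^2F_l$ is direct. Indeed, for
$q_l\in S^2F_l$ the image of the symmetric tensor $q_1+q_2$ is the direct sum of the
images of $q_1$ and $q_2$, and this lies in $F_3$ only if $q_1=q_2=0$. Thus
$h\geq3\mu(\mu+1)/2$.

\smallskip
\noindent\emph{Suppose that $\cL$ has two non-linear components.} They span vector
spaces of dimensions $\mu+\kappa_1$ and $\mu+\kappa_2$, with
$\kappa:=\kappa_1+\kappa_2\geq2$. The components are disjoint, so the sum of these
spaces has dimension at least $2\mu$, and their intersection has dimension at most
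$\kappa$. A general hyperplane section of an irreducible variety of positive
dimension spans a hyperplane in its span. Hence
\[
r_l\geq2\mu+\kappa-2l-\max\{\kappa-l,0\}\geq2(\mu-l)+\min\{l,2\},
\]
and $h\geq\mu^2+3\mu-3$.

\smallskip
\noindent\emph{Suppose that $\cL$ is irreducible.} Then $r_l=r_0-l$. By the work of
Hwang and Mok, either $r_0=n$ or $r_0\geq2\mu$ (see \cite[\S2, proof of
Thm.~2.5]{Hwang}). Indeed, if $r_0<n$, the spans of $\cL$ define a non-integrable
distribution whose Frobenius bracket vanishes on the tangent lines of $\cL$. If
moreover $r_0<2\mu$, these lines span $\bigwedge^2\C^{r_0}$ by Zak's Theorem on
Tangencies, a contradiction. When $r_0=n<2\mu$, (\ref{eq:h}) gives
$N\leq n+\binom{n-\mu+1}{2}\leq n+(n^2-1)/8$, and we are done. Otherwise
$h\geq(3\mu^2+\mu)/2$.

\smallskip
In all remaining cases, therefore, $h\geq\mu^2+3\mu-3$. For $n=7$ this gives
$N\leq35-15=20$. For $n\geq8$ we have $\mu\geq4$, so
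$h\geq(\mu+1)^2\geq(n+1)^2/4$ and $N\leq((n+2)^2-5)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $X$ is not conic-connected, Theorem \ref{thm:main} shows that
$N\leq(n+2)^2/4$, and that (d) holds in the boundary case. Otherwise we apply
Theorem \ref{thm:IR} to the linearly normal embedding of $X$. By Lemma
\ref{lem:fano}, the prime Fano case leads to (c). A Segre variety of dimension $n$
spans a space of dimension at most $\lfloor(n+2)^2/4\rfloor-1$, and $B^n_{n-2}$
spans only a $\P^{2n}$. This leaves (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:veronese}]
We have $\lfloor(n+3)^2/4\rfloor-1>(n+2)^2/4$, and the left side equals $15$ for
$n=5$, so (c) does not occur. A variety of type (b) spans a space of dimension
$(a+1)(b+1)-2\leq\lfloor(n+3)^2/4\rfloor-2$, with equality when $|a-b|\leq1$. It is
secant defective because $\dim S(\P^a\times\P^b)=2(a+b)-1$. It is not of type (a),
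since it has Picard number two and both of its extremal contractions are of fibre
type.
\end{proof}

\begin{remark}\label{rem:sharp}
{\rm For $n\geq4$, a general hypersurface of any degree at least two cuts out a
smooth non-degenerate variety of type (d). Its secant variety lies in the cone over
the secant variety of the Segre variety, and this cone has dimension $2n$.
Projecting, we obtain smooth secant defective $n$-folds of arbitrarily large degree
in $\P^N$ for every $N$ with $2n+1\leq N\leq(n+2)^2/4$. They are of general type
when the degree is large. So Theorem \ref{thm:main}(a) is sharp for every
$n\geq4$.}
\end{remark}

\begin{remark}
{\rm Adjoint varieties are secant defective \cite{KOY}, so case (c) does occur. The
adjoint variety of $SO_7$ is a prime Fano sevenfold in $\P^{20}$, which shows that
the last assertion of Theorem \ref{thm:class} fails for $n=7$. We have not
classified the boundary case $N=\lfloor(n+2)^2/4\rfloor$ for $4\leq n\leq7$.}
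\end{remark}

\begin{thebibliography}{CMSB}

\bibitem[CC]{CC} L. Chiantini and C. Ciliberto, `On the dimension of secant
varieties', \emph{J. Eur. Math. Soc. }12 (2010) 1267--1291.

\bibitem[CCR]{CCR} L. Chiantini, C. Ciliberto and F. Russo, `On secant defective
varieties, in particular of dimension 4', \emph{Math. Z. }311 (2025), article 51.

\bibitem[CMSB]{CMSB} K. Cho, Y. Miyaoka and N.I. Shepherd-Barron,
`Characterizations of projective space and applications to complex symplectic
manifolds', \emph{Adv. Stud. Pure Math. }35 (2002) 1--88.

\bibitem[Fu1]{fujita} T. Fujita, `Projective threefolds with small secant
varieties', \emph{Sci. Papers College Gen. Ed. Univ. Tokyo }32 (1982) 33--46.

\bibitem[Fu2]{fujitabook} T. Fujita, \emph{Classification theories of polarized
varieties}. London Math. Soc. Lecture Note Series 155 (Cambridge University Press,
1990).

\bibitem[FuR]{FR} T. Fujita and J. Roberts, `Varieties with small secant varieties:
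the extremal case', \emph{Amer. J. Math. }103 (1981) 953--976.

\bibitem[Ha]{Han} K. Han, `Classification of secant defective manifolds near the
extremal case', \emph{Proc. Amer. Math. Soc. }142 (2014) 39--46; arXiv:1108.4264.

\bibitem[Hw]{Hwang} J.-M. Hwang, `Geometry of minimal rational curves on Fano
manifolds', \emph{ICTP Lect. Notes }6 (2001) 335--393.

\bibitem[IR]{IR} P. Ionescu and F. Russo, `Conic-connected manifolds', \emph{J.
Reine Angew. Math. }644 (2010) 145--157.

\bibitem[KOY]{KOY} H. Kaji, M. Ohno and O. Yasukura, `Adjoint varieties and their
secant varieties', \emph{Indag. Math. }10 (1999) 45--57.

\bibitem[L1]{L1} J.M. Landsberg, `On degenerate secant and tangential varieties and
local differential geometry', \emph{Duke Math. J. }85 (1996) 605--634.

\bibitem[L2]{L2} J.M. Landsberg, `On the infinitesimal rigidity of homogeneous
varieties', \emph{Compositio Math. }118 (1999) 189--201.

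\bibitem[MT]{MT} E. Mezzetti and O. Tommasi, `Some remarks on varieties with
degenerate Gauss image', \emph{Pacific J. Math. }213 (2004) 79--88.

\bibitem[Mu]{Mukai} S. Mukai, `Biregular classification of Fano 3-folds and Fano
manifolds of coindex 3', \emph{Proc. Nat. Acad. Sci. U.S.A. }86 (1989) 3000--3002.

\bibitem[MSS]{MSS} R. Mu\~noz, J.C. Sierra and L.E. Sol\'a Conde, `Tangential
projections and secant defective varieties', arXiv:0707.1429 (2007).

\bibitem[Sc]{scorza} G. Scorza, `Determinazione delle variet\`a a tre dimensioni di
$S_r$, $r\geq7$, i cui $S_3$ tangenti si tagliano a due a due', \emph{Rend. Circ.
Mat. Palermo }25 (1908).

\bibitem[S]{severi} F. Severi, `Intorno ai punti doppi impropri di una superficie
generale dello spazio a quattro dimensioni e ai suoi punti tripli apparenti',
\emph{Rend. Circ. Mat. Palermo }15 (1901) 33--51.

\bibitem[Z]{Zak} F.L. Zak, \emph{Tangents and secants of algebraic varieties}.
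Translations of Mathematical Monographs 127 (American Mathematical Society,
Providence, RI, 1993).

\end{thebibliography}
\end{document}
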